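# Second-Order Accurate Inference for Cluster Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Chen, Balakrishnan, Rinaldo and Wasserman built a bootstrap confidence set for the cluster tree of a smoothed density and bounded its coverage error by $O((\log^7n/(nh^d))^{1/6})$. Recent high-dimensional central limit theorems raise the exponent in the underlying Gaussian approximation to $1/2$. We prove that the same confidence set has coverage error $O((\log n)^C/(nh^d))$. For the Gaussian kernel this holds for every bounded density, in every dimension, and for both fixed and shrinking bandwidths. The main tool is a second-order approximation for maxima of sums of random vectors. It allows a singular covariance matrix and needs Cramér's condition only for single coordinates.

## 1 Introduction

The cluster tree of a density records how the connected components of its upper level sets split as the level rises. A tree estimated from data contains spurious branches, and a confidence set tells us which branches to trust. How far we can rely on that verdict depends on the gap between the actual and the nominal coverage of the set.

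Let $X_1,\dots,X_n$ be i.i.d. with density $p_0$ and values in $\mathcal X\subset\mathbb R^d$. Put
$$\hat p_h(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big),\qquad p_h=\mathbb E\hat p_h .$$
Kim et al. [14] use the bootstrap to construct a confidence set $\hat C_\alpha$ for the tree $T_{p_h}$. Their Theorem 3, which rests on [3, 4], states that
$$\mathbb P(T_{p_h}\in\hat C_\alpha)=1-\alpha+O\Big(\Big(\frac{\log^7n}{nh^d}\Big)^{1/6}\Big).$$

**Our contributions:** Without changing the procedure, we prove in Theorem 8 that
$$\mathbb P(T_{p_h}\in\hat C_\alpha)=1-\alpha+O\Big(\frac{(\log n)^C}{nh^d}\Big).$$
For a fixed bandwidth, the choice advocated in [14], the error is $n^{-1}$ up to logarithms. We ask more of the kernel than [14] does. The Gaussian kernel qualifies, and with it $p_0$ only has to be bounded: we need no smoothness, lower bound or tail condition. Smooth compactly supported bump kernels qualify when $p_0$ is Hölder and $h$ shrinks polynomially.

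**Related work:** Up to logarithms, the rate $n^{-1/6}$ of [4] for Gaussian approximation over rectangles with unrestricted covariance was improved to $n^{-1/4}$ in [5] and to $n^{-1/3}$ in [9]. Lopes and Masini [16] and Chernozhukov, Chetverikov, Kato and Koike [6] recently reached $n^{-1/2}$, a rate known earlier under nondegeneracy conditions [1, 7, 8]. Our summands have size $h^{-d/2}$, so these theorems yield at best $(nh^d)^{-1/2}$. Koike [15] and Song and Feng [20] obtain coverage errors near $n^{-1}$ for wild bootstraps, assuming Stein kernels and conditions on the covariance. The eigenvalue lower bound used in [15] fails for a smooth process on a fine grid.

Hall studied the bootstrap for suprema of density estimators [11] and Edgeworth expansions for bands in curve estimation [13]. The cancellation by parity that we exploit is classical for symmetric intervals [12]. We know of no earlier bound of our order for the continuous supremum under an arbitrary bounded density.

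Several of our techniques are borrowed. The normal-cone argument is Nazarov's [17]. Derivatives of Gaussian polytope probabilities are studied through faces in [6, 8, 9, 16], and covariances are compared along pairs of coordinates in [16]. Replacement arguments with a recursive error bound are standard; see [7]. What we add is a bound on these derivatives in terms of near-ties for the maximum (Lemmas 1 and 2), and a way to remove the smoothing at second order (Lemma 4).

## 2 Background and Definitions

**Definition 1.** The *cluster tree* $T_f$ of $f:\mathcal X\to[0,\infty)$ assigns to each level $\lambda$ the connected components of $\{f\ge\lambda\}$. As in [14], $d_\infty(T_f,T_g)=\sup_{\mathcal X}|f-g|$.

Let $\hat p_h^*$ be computed from $n$ draws with replacement from the data. Let $\hat t_\alpha$ be the $(1-\alpha)$ quantile of $d_\infty(T_{\hat p_h^*},T_{\hat p_h})$ given the data. The confidence set is
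$$\hat C_\alpha=\{T:d_\infty(T,T_{\hat p_h})\le\hat t_\alpha\}.$$

Throughout, $0<h\le1$ and
$$\ell=\log n,\qquad r=\lceil\ell\rceil,\qquad B=h^{-d/2},\qquad\delta=B/\sqrt n .$$
We write $a\lesssim b$ if $a\le C\ell^Cb$ for a constant $C$, and use $\approx$ and $\tilde O$ accordingly. The symbol $n^{-\infty}$ denotes a quantity that is $O(n^{-k})$ for every $k$. An event holds *with overwhelming probability* (w.o.p.) if its probability is $1-n^{-\infty}$.

Our target is an error $\tilde O(\delta^2)$. We therefore assume throughout that $n$ is large and that $\delta\le\ell^{-k}$ for a sufficiently large constant $k$, since otherwise Theorem 8 is trivial.

We will discretize the process on a set $J$ with $|J|\le n^C$. It carries a metric with $n^{-3}\le\rho_{ij}\le1$ for $i\ne j$. Inequalities between vectors are coordinatewise, and $\mathbf 1$ is the all-ones vector.

**Definition 2.** For $u\in\mathbb R^J$, let $\|u\|$ be the largest of the numbers $|u_j|$ and $|u_i-u_j|/\rho_{ij}$. A *contrast* is a vector $c$ with $|c\cdot u|\le\|u\|$ for all $u$. Equivalently, it is a convex combination of the *basic contrasts* $\pm e_j$ and $(e_i-e_j)/\rho_{ij}$.

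**Definition 3.** A covariance matrix $\Omega$ is *regular* if $G\sim N(0,\Omega)$ satisfies
$$\operatorname{sd}(G_i-\lambda G_j)\approx1-\lambda+\rho_{ij}\qquad(i,j\in J,\ 0\le\lambda\le1).$$
It is *strictly regular* if also $\Omega\succeq n^{-C}I$. We put $F_\Omega(b)=\mathbb P(G\le b)$ and $|w|_\Omega=\sup\{a\cdot w:a^\top\Omega a\le1\}$.

Note that $(e_i-\lambda e_j)/(1-\lambda+\rho_{ij})$ is a contrast. Regularity is preserved by convex combinations, and by perturbations $\Delta$ with $|c^\top\Delta c|\lesssim\delta$ for all contrasts. For regular $\Omega$ we have $\|w\|\lesssim|w|_\Omega$, and $\|G\|\lesssim1$ both in $L^2$ and w.o.p.

Moreover, $\sigma_j=\operatorname{sd}(G_j)\approx1$ and $|\sigma_i-\sigma_j|\lesssim\rho_{ij}$. Taking $\lambda=\sigma_i/\sigma_j\le1$ gives $\operatorname{sd}(G_i/\sigma_i-G_j/\sigma_j)\approx\rho_{ij}$. We may therefore divide coordinate $j$ by $\sigma_j$ and redefine $\rho$ so that
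$$\Omega_{jj}=1,\qquad\rho_{ij}^2=2(1-\Omega_{ij}).$$
This changes $\|\cdot\|$ by a factor $\approx1$. We call these *standard coordinates* for $\Omega$.

Let $Y,Y_1,\dots,Y_n$ be i.i.d. centered vectors in $\mathbb R^J$ with covariance $\Sigma$. Put $S_m=n^{-1/2}\sum_{k\le m}Y_k$ and $\bar Y=B+|Y|_\Sigma$. Our assumptions involve an auxiliary covariance $\Gamma$.

* **(A1)** $\Sigma$ is regular, $\Gamma$ is strictly regular, and $|Y|_\Gamma\lesssim B$.
* **(A2)** $\mathbb E\bar Y^2\lesssim B^2$, and $\mathbb E|c\cdot Y|\bar Y^2\lesssim B$ for every contrast $c$.
* **(A3)** $1-|\mathbb Ee^{i\omega\, e_j\cdot Y}|\gtrsim\min(\omega^2,B^{-2})$ for $j\in J$ and $|\omega|\le n$.
* **(A4)** $|\mathbf 1|_\Gamma\le1$, and some permutation matrix $\pi$ satisfies $\pi Y=-Y$ and $\pi\Gamma\pi^\top=\Gamma$.

The first two imply $\|Y\|\lesssim B$ and $\mathbb E|c\cdot Y|\bar Y\lesssim1$.

## 3 Second-Order Approximation

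In this section $t_0>0$ is an arbitrary constant, and $\varphi,\Phi$ are the standard normal density and distribution function. The proofs are in Appendix B.

### 3.1 Near-ties

For $b\in\mathbb R^J$, let $*=*(b)$ be the first index at which $b_j$ is smallest. Define
$$\tau_R(b)=\mathbb 1\{|b_*|\le R\}\,\max\{\rho_{j*}:b_j-b_*\le R\rho_{j*}\}.$$
This measures how far a competing constraint can lie from the tightest one. For a smooth function $f$, let $[f]$ be the supremum of $|D^kf(w)[w_1,\dots,w_k]|$ over $0\le k\le5$, $|w|_\Omega\le1/\ell$ and $|w_l|_\Omega\le1$.

Given $\eta\gtrsim1$, call $b$ *wide* if, in standard coordinates, $b_i+b_j>\ell\operatorname{sd}(G_i+G_j)$ whenever $\operatorname{sd}(G_i+G_j)\le\eta$.

**Lemma 1.** *Let $\Omega$ be strictly regular, in standard coordinates, and let $F=F_\Omega$. For every $b$ we have $\sum_j\partial_jF(b)\lesssim1$. There are finitely many contrasts $c_a,c'_a$ and smooth functions $f_a$ such that*
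$$D^2F(b+w)[u,u']=\varphi'(b_*+w_*)u_*u'_*+\sum_a(c_a\cdot u)(c'_a\cdot u')f_a(w)\tag{1}$$
*and $\sum_a[f_a]\le n^C$. If $b$ is wide, then $\sum_a[f_a]\lesssim\tau_{2\ell}(b)+n^{-\infty}$.*

If $\min_jb_j\gtrsim1$, then $b$ is wide for a suitable $\eta$. For such $b$ we can absorb the first term of (1) and obtain, in the original coordinates,
$$D^2F(b+w)[u,u']=\sum_a(c_a\cdot u)(c'_a\cdot u')f_a(w),\qquad\sum_a[f_a]\lesssim1.\tag{2}$$
So in a derivative of order at most seven, two directions of our choice are measured by contrasts and the others by $|\cdot|_\Omega$.

**Definition 4.** A random vector $V$ is *$\kappa$-flat at $b$* if some affine function $\Lambda$ satisfies $|\mathbb P(V\le b+u)-\Lambda(u)|\lesssim\kappa+\|u\|^2$ for all $u$.

Every random vector is $1$-flat. The next lemma shows that flatness makes both parts of (1) small on average.

**Lemma 2.** *Use standard coordinates for a regular matrix. Let $V$ be $\kappa$-flat at $b$, let $\epsilon\ge n^{-1/2}$, and put $\beta=(b-V)/\epsilon$ and $*=*(\beta)$. Then, uniformly over $1\le R\lesssim1$, $k\ge2$ and nonrandom $g\in\mathbb R^J$,*
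$$\mathbb E\tau_R(\beta)\lesssim\kappa+\epsilon^2,\qquad|\mathbb Eg_*\varphi^{(k)}(\beta_*)|\lesssim2^k\sqrt{k!}\,\|g\|(\kappa+\epsilon^2).$$

The usual anti-concentration argument gains one power of $\epsilon$ at this point. Lemma 2 gains two.

### 3.2 Sums of random vectors

Let $Z_\Gamma\sim N(0,\Gamma)$ be independent of everything else. Put $y=Y/\sqrt n$ and $\mathcal D_kf=\mathbb ED^kf[y,\dots,y]$. Define
$$F_{s,v}=F_{s\Sigma+v\Gamma},\qquad\mathcal E_{m,v}=F_{m/n,v}-\frac m6\mathcal D_3F_{m/n,v}.$$
We begin with an Edgeworth expansion for a slightly smoothed sum.

**Lemma 3.** *Assume (A1) and (A2). There is $v_1$ with $\delta^2\le v_1\lesssim\delta^2$ such that, for $3n/4\le m\le n$, $v_1\le v\le\delta$ and $b\ge t_0\mathbf 1$,*
$$|\mathbb P(S_m+\sqrt vZ_\Gamma\le b)-\mathcal E_{m,v}(b)|\lesssim\delta^2,$$
*and $S_m+\sqrt vZ_\Gamma$ is $\delta^2$-flat at $b$.*

Removing the smoothing by anti-concentration would cost $\delta$. We extrapolate instead.

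**Lemma 4.** *Assume (A1)–(A3) and let $\delta\le\epsilon\lesssim\delta$. There is $m$ with $n-m\lesssim B^2$ and the following property. Suppose that $(u_0,u,S_m)$ is independent of $S_n-S_m$, that $\|u_0\|,\|u\|\le\epsilon$ w.o.p., and that $b\ge t_0\mathbf 1$. Then on $[0,1]$ the function $\theta\mapsto\mathbb P(S_n\le b+u_0+\theta u)$ is within $\tilde O(\delta^2)$ of a polynomial of degree at most $r$.*

Put $\mathsf F_\Sigma(t)=F_{\Sigma+\delta^2\Gamma}(t\mathbf 1)$. By Lemma 1 and (2), its first two derivatives are $\tilde O(1)$ for $t\ge t_0$. Symmetry now cancels both the skewness term and the first-order effect of a data-dependent threshold.

**Lemma 5.** *Assume (A1)–(A4). Let $(Y_k,\zeta_k)$ be i.i.d. copies of $(Y,\zeta)$, where $\zeta$ is real and centered, $|\zeta|\lesssim B$ and $\mathbb E|\zeta|\bar Y^2\lesssim B$. Put $L_m=\delta n^{-1/2}\sum_{k\le m}\zeta_k$. Then $|L_n|\lesssim\delta$ w.o.p., and for $t\ge t_0$,*
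$$\mathbb P\big(S_n\le(t+L_n)\mathbf 1\big)=\mathsf F_\Sigma(t)+\tilde O(\delta^2).$$

The last lemma will show that the bootstrap quantile is a threshold of this form. Let $\hat\Sigma$ be the covariance of the empirical distribution of $Y_1,\dots,Y_n$. For a matrix $\Delta$ write $D^2F[\Delta]=\sum_{ij}\Delta_{ij}\partial_i\partial_jF$.

**Lemma 6.** *Assume (A1) and (A2), and put $\mathsf A(t)=\frac12D^2F_{1,\delta^2}(t\mathbf 1)[\hat\Sigma-\Sigma]$. W.o.p., $\hat\Sigma$ is regular and, for all $t\ge t_0$,*
$$\mathsf F_{\hat\Sigma}(t)=\mathsf F_\Sigma(t)+\mathsf A(t)+\tilde O(\delta^2),\qquad|\mathsf A'(t)|\lesssim\delta .$$

## 4 Confidence Sets

In this section $p_0\le M$, some ball of radius $R_0$ has probability at least $1/2$, and the conditions of Appendix A.1 hold. Those conditions always hold for the Gaussian kernel. Constants may depend on $d,K,M,R_0$ and on the constants in those conditions, but not on $n$ or $h$. The proofs are in Appendix C.

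### 4.1 Coverage of the bootstrap confidence set

Put $\mathsf D=\sqrt{nh^d}\,d_\infty(T_{\hat p_h},T_{p_h})$, and let $\mathsf D^*$ be its bootstrap version.

**Lemma 7.** *There are $J$, $\Gamma$ and a map $\xi:\mathbb R^d\to\mathbb R^J$ such that $Y_k=\xi(X_k)-\mathbb E\xi(X_k)$ has the following properties.*

1. *(A1)–(A4) hold, and some coordinate has variance at least $1/C$.*
2. *For each constant $t>0$, with probability $1-O(1/n)$,*
$$\big|\max(\mathsf D,t)-\max(\max\nolimits_j(S_n)_j,t)\big|\le1/n .$$
3. *With probability $1-O(1/n)$, (A1)–(A4) and statement 2 hold conditionally on the data for the centered bootstrap sample and $\mathsf D^*$, with the same $\Gamma$ and nonrandom constants.*

**Theorem 8.** *For each $\alpha_0\in(0,1/2)$ there is a constant $C$ such that, for all $n\ge3$ and $0<h\le1$,*
$$\sup_{\alpha_0\le\alpha\le1-\alpha_0}\Big|\mathbb P\big(T_{p_h}\in\hat C_\alpha\big)-(1-\alpha)\Big|\le\frac{C(\log n)^C}{nh^d}.$$

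For continuous functions, $d_\infty$ equals the merge distortion metric [14, Lemma 1]. The theorem therefore applies to that metric as well.

### 4.2 Finitely many resamples

In practice, and in [14], the quantile is simulated.

**Corollary 9.** *Replace $\hat t_\alpha$ by the $\lceil(1-\alpha)N\rceil$-th smallest of $N$ independent bootstrap distances. Then Theorem 8 holds with an additional term $C/N$ on the right.*

Thus about $nh^d$ resamples suffice to keep the rate.

## 5 Discussion

Three questions remain open. First, we have not tracked the power of the logarithm, and the power given by our proof is large. Second, we prove no matching lower bound, although $n^{-1}$ is already the usual coverage error of a symmetric percentile interval for a single mean [12]. Third, we do not know whether the rate persists for every twice differentiable kernel allowed in [14].

## Appendix A. Preliminaries

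### A.1 Regularity conditions on the kernel

We assume the following, where $A\ge1$ denotes a constant and $\nu$ a multi-index.

* **(K1)** $K\ge0$ and $K(0)>0$.
* **(K2)** As in [14], the functions $k_x=K((x-\cdot)/h)$, for $x\in\mathbb R^d$ and $h>0$, form a class of VC type. That is, their $L^2(P)$ covering numbers are polynomial in the inverse radius, uniformly in $P$.
* **(K3)** $|\partial^\nu K(z)|\le A^{|\nu|+1}(\nu!)^A\exp(-|z|^{1/A})$ for all $\nu$ and $z$.

For $|\lambda|\le1$ and $v\in\mathbb R^d$ with $(\lambda,v)\ne(1,0)$, put
$$\psi_{\lambda,v}(z)=\frac{K(z)-\lambda K(z+v)}{\min(1,\,1-\lambda+|v|)}.$$
By (K3), this family is bounded in $L^2$ and in every $C^k$. We also assume **one** of the next two conditions.

* **(K4)** $\max_{1\le|\nu|\le A}|\partial^\nu\psi_{\lambda,v}(z)|\ge A^{-1}\min(1,K(z))^A$ for all $\lambda,v,z$.
* **(P)** $p_0$ is Hölder continuous on $\mathbb R^d$, and only bandwidths $h\le n^{-1/A}$ are considered.

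**Lemma 10.** *The Gaussian kernel satisfies (K1)–(K4).*

The bump kernel $\exp(-1/(1-|z|^2))\mathbb 1\{|z|<1\}$ is a standard example satisfying (K1)–(K3).

### A.2 Known inequalities

* **Bernstein** (for Hilbert spaces see [19]). Consider independent centered vectors with norms at most $a$ and second moments summing to $s^2$. Their sum has norm above $t$ with probability at most $2\exp(-t^2/(2s^2+2at/3))$. In particular the norm is $\lesssim s+a$ w.o.p.
* **Markov.** A polynomial $Q$ of degree at most $r$ on an interval $I$ satisfies $\sup_I|Q'|\le2r^2\sup_I|Q|/|I|$.
* **Cramér.** $|\varphi^{(k)}(z)|\le\sqrt{k!}\,e^{-z^2/4}$.
* **Esseen** [18]. Let $H$ be a distribution function, and let $H_1$ be differentiable and of bounded variation, with the same limits at $\pm\infty$. If $\phi,\phi_1$ are their Fourier–Stieltjes transforms, then $\sup|H-H_1|\le C\int_{-T}^T|\phi-\phi_1|\,d\omega/|\omega|+C\sup|H_1'|/T$.
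* **Sublevel sets** [2]. If $f$ is smooth and $|\partial^\nu f|\ge1$ on the unit cube, where $|\nu|\ge1$, then $\{|f|\le t\}$ has measure at most $Ct^{1/C}$ there, with $C=C(d,\nu)$.
* **Talagrand** (in the form of [10]). For a uniformly bounded class of VC type with $\sup_f\mathbb Ef^2\le\sigma^2$ and $\sigma\ge1/n$, with probability at least $1-1/n$, $\sup_f|\sum_i(f(X_i)-\mathbb Ef)|\le C(\sigma\sqrt{n\ell}+\ell)$.

We also use Prékopa's theorem that $F_\Omega$ is log-concave, and the heat equation $\frac d{d\theta}F_{\Omega_\theta}=\frac12D^2F_{\Omega_\theta}[\dot\Omega_\theta]$.

## Appendix B. Proofs for Section 3

### B.1 Proof of Lemma 1

For a set $I$ of one or two distinct indices, let $F_I\ge0$ be the corresponding partial derivative of $F$, and let $\varphi_I$ be the density of $G_I$.

*Step 1: shifts.* With $\mathsf e_w=\exp(-w^\top\Omega^{-1}G-|w|_\Omega^2/2)$, a change of variables gives
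$$F_I(b+w)=\varphi_I(b_I)\,\mathbb E\big[\mathbb 1\{G\le b\}\mathsf e_w\mid G_I=b_I\big].\tag{3}$$
Put $\gamma_I=(b_I^\top\Omega_{II}^{-1}b_I)^{1/2}$, so that $\varphi_I(b_I)\le n^Ce^{-\gamma_I^2/2}$. Under the conditioning, a linear form of $G$ with unconditional variance one is normal, with variance at most one and mean at most $\gamma_I$ in absolute value.

Consider derivatives of (3) of order at most seven, at $|w|_\Omega\le1/\ell$, in directions of unit $|\cdot|_\Omega$-norm. If $\gamma_I>\ell$, they are $n^{-\infty}$, even after multiplication by $1+\gamma_I$. If $\gamma_I\le\ell$, each linear form above is conditionally at most $2\ell$ in absolute value w.o.p. The derivatives of $\mathsf e_w$ are then $\tilde O(1)$ both w.o.p. and in $L^2$, so the derivatives of (3) are $\lesssim F_I(b)+n^{-\infty}$.

The same argument without conditioning applies to
$$\Xi(w)=\Phi(b_*+w_*)-F(b+w)=\mathbb E\big[\mathbb 1\{G_*\le b_*,\ G\not\le b\}\mathsf e_w\big].$$
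It bounds the derivatives of $\Xi$ by $\tilde O(\Xi(0))+n^{-\infty}$.

*Step 2: total weights.* Write $\tau=\tau_{2\ell}(b)$. We claim that for wide $b$,
$$\Xi(0)+\sum_j\rho_{j*}F_j(b)+\sum_{i<j}\rho_{ij}^2F_{ij}(b)\lesssim\tau+n^{-\infty}.\tag{4}$$
Call $j$ *active* if $|b_*|\le2\ell$ and $b_j-b_*\le2\ell\rho_{j*}$. An active index has $\rho_{j*}\le\tau$ and $b_j\le6\ell$.

If $G_*\le b_*$ and $G_j\ge b_j$, then $G_*\le b_*\le G_j$ and $G_j-G_*\ge b_j-b_*$. By Step 1, $F_I(b)=n^{-\infty}$ unless all indices in $I$ are active. Likewise, up to probability $n^{-\infty}$, the event defining $\Xi(0)$ forces $b_*-2\ell\tau\le G_*\le b_*$. This bounds the first term of (4).

Next, the sets
$$\{x+\Omega_{\cdot I}\lambda:\ x_I=b_I,\ x_{J\setminus I}<b_{J\setminus I},\ \lambda>0\}$$
are disjoint for different $I$, because $x$ is the $|\cdot|_\Omega$-nearest point of the orthant. Their probabilities are
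$$F_I(b)\det\Omega_{II}\int_{\lambda>0}e^{-\lambda\cdot b_I-\lambda^\top\Omega_{II}\lambda/2}\,d\lambda .$$
The integral is $\gtrsim1$ when $I$ is active. Hence, for every $b$,
$$\sum_jF_j+\sum_{i<j}(1-\Omega_{ij}^2)F_{ij}\lesssim1 .$$
This proves the first assertion of the lemma and bounds the second term of (4).

If $b$ is wide, each pair has either $\gamma_I>\ell$ or $1-\Omega_{ij}^2\gtrsim\rho_{ij}^2$. So the third term of (4) is $\lesssim1$, which suffices when $\tau>1$.

Suppose $\tau\le1$. Then active indices have $\Omega_{i*}\ge1/2$. The vector $w^i=\Omega(e_*-\Omega_{i*}e_i)$ satisfies $w^i_i=0$ and $|w^i|_\Omega\le\rho_{i*}$. By Step 1,
$$\sum_{i<j}(1-\Omega_{ij})(\Omega_{i*}+\Omega_{j*})F_{ij}=\sum_iDF_i[w^i]\lesssim\sum_i\rho_{i*}F_i+n^{-\infty}.$$
Pairs with an inactive index contribute $n^{-\infty}$ to the left side, and (4) follows. Without wideness, the left side of (4) is still at most $n^C$.

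*Step 3: the representation.* Differentiating (3) along $\Omega e_i$ gives $\sum_j\Omega_{ij}\partial_jF_i(x)=-x_iF_i(x)$ at every $x$. Using this to eliminate $\partial_i^2F$, we obtain
$$D^2F(x)[v,v']=-\sum_iv_iv_i'x_iF_i+\sum_{i<j}F_{ij}\Big\{\tfrac12\rho_{ij}^2(v_iv_i'+v_jv_j')-(v_i-v_j)(v_i'-v_j')\Big\}.\tag{5}$$
Let $g=\Omega e_*$, so that $|g|_\Omega=g_*=1$ and $\|g\|\le1$. Put $v=u-u_*g$ and $v'=u'-u'_*g$. Then $\|v\|\le2\|u\|$ and $v_*=0$. Hence $v_i/2$, $v_i/(2\rho_{i*})$ for $i\neq *$, and $(v_i-v_j)/(2\rho_{ij})$ are contrasts applied to $u$. At $x=b+w$,
$$D^2F[u,u']=u_*u_*'\big\{\varphi'(b_*+w_*)-D^2\Xi(w)[g,g]\big\}+\sum_j(u_*v_j'+u_*'v_j)DF_j[g]+D^2F[v,v'].$$
Together with (5), this has the form (1). Step 1 and (4) bound $\sum_a[f_a]$. $\square$

### B.2 Proof of Lemma 2

Let $Z$ be standard normal and put $\Theta(x)=\Phi(\min_jx_j)-F_\Omega(x)\ge0$. Flatness gives
$$\mathbb E\Theta(\beta/R)=\mathbb P(V\le b-R\epsilon Z\mathbf 1)-\mathbb P(V\le b-R\epsilon G)\lesssim\kappa+\epsilon^2,$$
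because the affine parts have the same mean. Since $\tau_R(\beta)=\tau_1(\beta/R)$, the first bound follows once we show $\tau_1\le C\Theta$.

Suppose $|x_*|\le1$ and $x_j\le x_*+\rho$, where $\rho=\rho_{j*}$. We have $\Theta(x)\ge\mathbb P(G_*\le x_*,G_j>x_j)$. Write $G_j=(1-\rho^2/2)G_*+(1-\Omega_{j*}^2)^{1/2}Z$ with $Z$ independent of $G_*$.

* If $\Omega_{j*}\ge-1/2$, the coefficient of $Z$ is at least $\rho/2$, and the event contains $\{x_*-\rho\le G_*\le x_*,\ Z>6\}$.
* Otherwise it contains $\{G_*<-6,\ Z>0\}$.

In both cases its probability is at least $\rho/C$.

For the second bound, take $\|g\|\le1$ and $|\theta|\le1$. Then
$$\mathbb E\varphi^{(k-1)}\big(\min_j(\beta_j+\theta g_j)\big)=\int\varphi^{(k)}(z)\,\mathbb P(V\le b+\epsilon\theta g-\epsilon z\mathbf 1)\,dz .$$
Since $k\ge2$, the function $\varphi^{(k)}$ integrates affine functions to zero. The display is therefore $\tilde O(\sqrt{k!}(\kappa+\epsilon^2))$.

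If $|\beta_*|\le\ell$, the minimum differs from $\beta_*+\theta g_*$ by at most $\tau_\ell(\beta)$. If $|\beta_*|>\ell$, then $\varphi^{(k-1)}$ is $\sqrt{k!}\,n^{-\infty}$ at both points. So $\mathcal J(\theta)=\mathbb E\varphi^{(k-1)}(\beta_*+\theta g_*)$ obeys the same bound on $[-1,1]$.

The Taylor polynomial of $\mathcal J$ of degree $r$ has error at most $\sqrt{(k+r)!}/(r+1)!\le2^k\sqrt{k!}\,n^{-\infty}$. Markov's inequality now bounds $\mathcal J'(0)=\mathbb Eg_*\varphi^{(k)}(\beta_*)$. $\square$

### B.3 Proof of Lemma 3

Let $v_0=\ell^{C_0}\delta^2$, where $C_0$ is a large constant. The implicit constants below do not depend on $C_0$ until it is fixed in Step 5. Put $q=r+1$ and $\theta_a=\frac12+\frac a{4q}$. For $1\le a\le q$, let $\mathrm{err}_a$ be the supremum of the error in the lemma over
$$\mathcal A_a=\{(m,v,b):\ \theta_an\le m\le n,\ \ av_0\le v\le\delta,\ \ b\ge\theta_at_0\mathbf 1\}.$$

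*Step 1: an expansion implies flatness.* On $\mathcal A_1$, Lemma 1, (2) and (A2) show that $F=F_{m/n,v}$ satisfies
$$|DF[u]|\lesssim\|u\|,\quad|D^2F[u,u]|\lesssim\|u\|^2,\quad n|\mathcal D_3F|\lesssim\delta,\quad n|D\mathcal D_3F[u]|\lesssim\delta\|u\|.$$
In particular $\mathrm{err}_1\lesssim1$.

Suppose $(m,v,b+u)\in\mathcal A_a$ for all $\|u\|\le t_0/(4q)$. Then $S_m+\sqrt vZ_\Gamma$ is $(\mathrm{err}_a+\delta^2)$-flat at $b$, with $\Lambda(u)=\mathcal E_{m,v}(b)+DF(b)[u]$. For $u$ in this ball, use $\delta\|u\|\le\delta^2+\|u\|^2$. Outside it, use $1+\|u\|\lesssim\|u\|^2$.

*Step 2: telescoping.* Fix $(m,v,b)\in\mathcal A_{a+1}$ and put $V_k=S_k+\sqrt{v-v_0}\,Z_\Gamma$. The quantity $\mathbb E\mathcal E_{m-k,v_0}(b-V_k)$ equals the probability in the lemma at $k=m$, and equals $\mathcal E_{m,v}(b)$ at $k=0$.

Let $\mathsf Qf=\mathbb Ef(\cdot-y)$, and let $\mathsf P$ be convolution with $N(0,\Sigma/n)$. With $j=m-k$ and $F=F_{j/n,v_0}$, the $k$-th increment is $\mathbb E\mathcal R(b-V_{k-1})$, where
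$$\mathcal R=\big(\mathsf Q-\mathsf P+\tfrac16\mathsf P\mathcal D_3\big)F-\tfrac j6(\mathsf Q-\mathsf P)\mathcal D_3F.$$
Expand $\mathsf Q$ by Taylor's formula and $\mathsf P$ by the heat equation, with integral remainders. All terms of order at most three cancel in the first bracket, and all terms of order at most two cancel in the second.

What remains is a combination, with bounded coefficients, of averages over $\theta,\theta'\in[0,1]$ of terms
$$\mathbb ED^{k_+}F_{s,v_0}(\cdot-\theta y)\big[y^{\otimes k_1},y'^{\otimes k_2},y''^{\otimes k_3}\big],\qquad s=\frac{j+\theta'}n,\quad k_+=k_1+k_2+k_3.\tag{6}$$
Here $y',y''$ are independent copies of $y$. The types $(k_1,k_2,k_3)=(4,0,0),(2,2,0),(3,2,0)$ carry weight $1$. The types $(3,3,0),(3,2,2)$ carry weight $j$.

*Step 3: rescaling.* Put $\epsilon^2=s+v_0$ and $\Omega=(s\Sigma+v_0\Gamma)/\epsilon^2$. This matrix is strictly regular and dominates either $\Sigma/2$ or $\Gamma/2$. Hence, for large $C_0$,
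$$|Y|_\Omega\lesssim\bar Y,\qquad|y/\epsilon|_\Omega\le|y|_\Gamma/\sqrt{v_0}\le1/\ell .$$
Pass to standard coordinates for $\Omega$ and put $\beta=(b-V_{k-1})/\epsilon$.

The vector $\beta$ is wide w.o.p. To see this, let $e$ be a sum of two coordinate vectors with $e^\top\Omega e\le\eta^2$. Then
$$\mathbb E(e\cdot Y)^2\le\eta\,\mathbb E|e\cdot Y||Y|_\Omega\lesssim\eta .$$
Bernstein's inequality and $v\le\delta$ give $|e\cdot V_{k-1}|\lesssim\sqrt\eta+\sqrt\delta$ w.o.p. Since $e\cdot b\gtrsim1$ and $\epsilon\le2$, a sufficiently small $\eta\gtrsim1$ gives $e\cdot\beta>\ell\eta$ for all such $e$.

If $s\le1/(8q)$, then $k-1\ge\theta_an$, and Step 1 shows that $V_{k-1}$ is $(\mathrm{err}_a+\delta^2)$-flat at $b$. Otherwise $\epsilon^2\gtrsim1$, and we use $1$-flatness. In both cases Lemma 2 applies with $\kappa+\epsilon^2\lesssim\mathrm{err}_a+\epsilon^2$.

*Step 4: bounding (6).* At $b-V_{k-1}$, the term (6) equals
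$$(n\epsilon^2)^{-k_+/2}\,\mathbb E_{Y,Y',Y''}D^{k_+}F_\Omega(\beta-\theta y/\epsilon)\big[Y^{\otimes k_1},Y'^{\otimes k_2},Y''^{\otimes k_3}\big].$$
Apply (1) at $\beta$, with $(u,u')=(Y,Y)$ for the first type and $(u,u')=(Y,Y')$ for the others. Differentiate in $w$ along the remaining directions.

The contrasts and the numbers $[f_a]$ depend only on $\beta$, which is independent of $Y,Y',Y''$. For wide $\beta$, (A2) therefore shows that the sum in (1) contributes $\tilde O(\mathsf M\tau_{2\ell}(\beta))+n^{-\infty}$ to the expectation, where
$$\mathsf M=B^2,\quad1,\quad B,\quad B^2,\quad B^3$$
for the five types in order. The event that $\beta$ is not wide contributes $n^{-\infty}$ on average.

The first term of (1), expanded in its power series, contributes
$$\sum_{l\ge0}\frac{g^{(l)}_*}{l!}\varphi^{(k_+-1+l)}(\beta_*),\qquad g^{(l)}=\mathbb E\big[(-\theta y/\epsilon)^lY^{k_1}\big]\,\mathbb E[Y^{k_2}]\,\mathbb E[Y^{k_3}],$$
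where powers and products are coordinatewise. The coordinates of $y/\epsilon$ lie in $[-1,1]$. For $k'\ge2$, the mean value theorem and Cauchy–Schwarz give $\|\mathbb E[(y/\epsilon)^lY^{k'}]\|\lesssim(k'+l)B^{k'-2}$. Since $\|uu'\|\le2\|u\|\|u'\|$, we get $\|g^{(l)}\|\lesssim(1+l)\mathsf M$.

Now average over $\beta$ using Lemma 2. The series $\sum_l(1+l)2^l\sqrt{(l+6)!}/l!$ converges, so the mean of (6) is
$$\tilde O\big(\mathsf M(n\epsilon^2)^{-k_+/2}(\mathrm{err}_a+\epsilon^2)\big).$$

*Step 5: the recursion.* We have $j\le n\epsilon^2$ and $B^2\le n\epsilon^2$. Each type, multiplied by its weight, is therefore
$$\tilde O\Big(\frac{\delta^2}n\Big(\frac{\mathrm{err}_a}{\epsilon^4}+\frac1{\epsilon^2}\Big)\Big),\qquad\epsilon^2\ge\frac jn+v_0 .$$
Summing over $j$ gives $\mathrm{err}_{a+1}\lesssim\delta^2+\ell^{-C_0}\mathrm{err}_a$. Fix $C_0$ so large that $\mathrm{err}_{a+1}\le\tilde O(\delta^2)+\mathrm{err}_a/3$. Since $3^{-r}\le1/n\le\delta^2$, we obtain $\mathrm{err}_q\lesssim\delta^2$. Take $v_1=qv_0$. Flatness follows from Step 1. $\square$

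### B.4 Proof of Lemma 4

Use standard coordinates for $\Sigma$, enlarging $\epsilon$ by a factor $\tilde O(1)$ if needed. Let $n-m=\lceil\ell^{C_1}n\epsilon^2\rceil$ and $W=S_n-S_m$. For large $C_1$, (A3) shows that the characteristic function of each $W_j$ is $n^{-\infty}$ on $1/(2\epsilon)\le|\omega|\le n^{3/2}\ell^{-C}$.

Let $0\le\chi\le1$ be smooth and even, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Convolve the distribution function of $W_j$ with the function whose Fourier transform is $\chi(\epsilon\omega)$, and call the result $H_j$. Fourier inversion and Esseen's inequality give
$$|H_j^{(k)}|\le\epsilon^{-k}\quad(k\ge1),\qquad\sup_t|\mathbb P(W_j\le t)-H_j(t)|\lesssim1/n.\tag{7}$$

We next show that near-ties are stable:
$$\tau_R(x)\le2\tau_{3R}(x+z)\quad\text{if }\|z\|\le R.\tag{8}$$
We may assume $|x_*|\le R$, where $*=*(x)$. Let $x'=x+z$ and $i=*(x')$, and let $j$ attain $\tau_R(x)$. Then $|x'_i|\le2R$ and $x'_*-x'_i\le R\rho_{*i}$. This proves (8) when $\rho_{*i}\ge\rho_{j*}/2$. Otherwise $\rho_{ji}\ge\rho_{j*}/2$ and $x'_j-x'_i\le R\rho_{j*}+R\rho_{ji}\le3R\rho_{ji}$, which again proves (8).

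From now on let $x=b-S_m$ and $*=*(x)$. By Lemma 3, $S_m+\sqrt{v_1}Z_\Gamma$ is $\delta^2$-flat at $b$. Lemma 2, (8) and the monotonicity of $\tau_R$ in $R$ give $\mathbb E\tau_R(x/\epsilon)\lesssim\delta^2$ for every $R\lesssim1$.

Put $z=W-u_0-\theta u$, so the event of interest is $\{z\le x\}$. By Bernstein's inequality there is $R\lesssim1$ with $\|z\|\le R\epsilon$ w.o.p. Suppose this bound holds, $z_*\le x_*$, and $z_j>x_j$ for some $j$. Then $z_*\le x_*\le x_j<z_j$. It follows that $\rho_{j*}\le\tau_R(x/\epsilon)$ and
$$0\le x_*-z_*\le R\epsilon\,\tau_R(x/\epsilon).$$
By (7), given $(u_0,u,S_m)$, the last event has probability at most $R\tau_R(x/\epsilon)+\tilde O(1/n)$. Consequently
$$\mathbb P(z\le x)=\mathbb P(z_*\le x_*)+\tilde O(\delta^2)=\mathbb EH_*(x_*+u_{0*}+\theta u_*)+\tilde O(\delta^2).$$
On $\{\|u\|\le\epsilon\}$, expand the integrand in $\theta$ to degree $r$. By (7) the remainder is at most $1/(r+1)!=n^{-\infty}$. $\square$

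### B.5 Proof of Lemma 5

We have $\mathbb E\zeta^2\lesssim B\,\mathbb E|\zeta|\lesssim1$. By Bernstein's inequality, w.o.p. $|L_m|\lesssim\delta$ for every $m\le n$, and $|L_n-L_m|\lesssim\delta^2$ when $n-m\lesssim B^2$. We apply Lemmas 3 and 4 with a smaller $t_0$, so that thresholds may be moved by $\tilde O(\delta^2)$.

*Step 1: absorbing the threshold.* For $|\theta|\le1$ let $Y_\theta=Y-\theta\delta\zeta\mathbf 1$, with covariance $\Sigma_\theta$. It satisfies (A1) with the same $\Gamma$.

To check (A2), note that $|Y|_\Sigma^2$ is the sum of the squares of an orthonormal basis of the $L^2$-span of the coordinates of $Y$. Adjoining $\zeta$ adds at most one basis element $\psi$. Thus $|Y_\theta|_{\Sigma_\theta}^2\le|Y|_\Sigma^2+\psi^2$ with $\mathbb E\psi^2\le1$. Now (A2) for $Y_\theta$ follows from $\|Y_\theta\|\lesssim B$ and the hypotheses on $\zeta$.

For $v_1\le v\lesssim\delta^2$, Lemma 3 gives
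$$\mathbb P\big(S_n+\sqrt vZ_\Gamma\le(t+L_n)\mathbf 1\big)=I_0(1)-\tfrac16I_1(1)+\tilde O(\delta^2).$$
Here, with $F=F_{\Sigma_\theta+v\Gamma}$,
$$I_0(\theta)=F(t\mathbf 1),\qquad I_1(\theta)=n^{-1/2}\,\mathbb ED^3F(t\mathbf 1)[Y_\theta^{\otimes3}].$$

*Step 2: parity.* By (A4), $\pi Y_\theta=-Y_{-\theta}$. Hence $I_0$ is even and $I_1(0)=0$. Put $g=\mathbb E\zeta Y_\theta$, so that $|g|_{\Sigma_\theta}^2\le\mathbb E\zeta^2\lesssim1$. The heat equation gives
$$I_0''=\delta^2\big\{\mathbb E\zeta^2\,D^2F[\mathbf 1,\mathbf 1]+D^4F[\mathbf 1,\mathbf 1,g,g]\big\},$$
$$I_1'=-\delta n^{-1/2}\,\mathbb E\big\{3\zeta D^3F[\mathbf 1,Y_\theta^{\otimes2}]+D^5F[\mathbf 1,Y_\theta^{\otimes3},g]\big\}.$$
Apply (2) with contrasts on the first two arguments. By (A2), both expressions are $\tilde O(\delta^2)$. Also $|\partial_vF_{1,v}(t\mathbf 1)|\lesssim1$ by (2). Therefore
$$\mathbb P\big(S_n+\sqrt vZ_\Gamma\le(t+L_n)\mathbf 1\big)=\mathsf F_\Sigma(t)+\tilde O(\delta^2).\tag{9}$$

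*Step 3: extrapolation.* Put $u=-4r^2\sqrt{v_1}Z_\Gamma$. Choose $\epsilon$ with $\delta\le\epsilon\lesssim\delta$ that bounds $\|u\|$ and all the $|L_m|$ w.o.p., and take $m$ from Lemma 4. By monotonicity in $t$ and $\mathsf F_\Sigma'\lesssim1$, (9) remains true with $L_m$ in place of $L_n$.

Apply Lemma 4 with $b=t\mathbf 1$ and $u_0=L_m\mathbf 1$, and let $Q$ be the resulting polynomial minus $\mathsf F_\Sigma(t)$. By (9), $|Q|\lesssim\delta^2$ on $[1/(4r^2),1]$. Markov's inequality gives
$$\sup_{[0,1]}|Q|\le\sup_{[1/(4r^2),1]}|Q|+\tfrac12\sup_{[0,1]}|Q|,$$
so $|Q(0)|\lesssim\delta^2$. This is the claim with $L_m$, and monotonicity converts it to the claim with $L_n$. $\square$

### B.6 Proof of Lemma 6

Put $\Delta=\hat\Sigma-\Sigma$ and $\Omega_\theta=\Sigma+\delta^2\Gamma+\theta\Delta$. Then $|Y|_{\Omega_0}\le|Y|_\Sigma$ and $|Y|_{\Omega_0}\le|Y|_\Gamma/\delta\lesssim\sqrt n$. For a basic contrast $c$,
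$$\Delta c=\frac1n\sum_k\big\{(c\cdot Y_k)Y_k-\Sigma c\big\}-\frac{(c\cdot S_n)S_n}n .$$
In the norm $|\cdot|_{\Omega_0}$, the terms of the sum, including the factor $1/n$, are $\tilde O(\delta)$. By (A2) their second moments add up to $\tilde O(\delta^2)$. Similarly, $|c\cdot S_n|\lesssim1$ and $|S_n|_{\Omega_0}\lesssim B$ w.o.p.

By Bernstein's inequality, a union bound and convexity, w.o.p. $|\Delta c|_{\Omega_0}\lesssim\delta$ for all contrasts. On this event $|c^\top\Delta c|\lesssim\delta$, so $\hat\Sigma$ is regular and $\Omega_\theta$ is strictly regular for $0\le\theta\le1$.

Since $\Omega_\theta\succeq(1-\theta)\Omega_0$, the heat equation, (2) and the symmetry of $D^4F$ give
$$\Big|\frac{d^2}{d\theta^2}F_{\Omega_\theta}(t\mathbf 1)\Big|=\frac14\Big|\sum_aD^2f_a(0)[\Delta c_a,\Delta c_a']\Big|\lesssim\frac{\delta^2}{1-\theta}.$$
The integral remainder in Taylor's formula has weight $1-\theta$, so the expansion follows. In the same way,
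$$\mathsf A'(t)=\tfrac12\sum_a(c_a\cdot\mathbf 1)Df_a(0)[\Delta c_a']=\tilde O(\delta).\qquad\square$$

## Appendix C. Proofs for Section 4 and Appendix A

### C.1 Proof of Lemma 10

(K1) and (K2) are standard, and (K3) follows from Cramér's inequality. For (K4), rotate so that $v=|v|e_1$. Put $f=K(z)$, $g=K(z+v)$, $t=z_1$, $t'=t+|v|$, and
$$\mathsf m=\max_{1\le k\le4}\big|\partial_1^k\{K(z)-\lambda K(z+v)\}\big| .$$
Let $Z$ be standard normal. A polynomial $P$ of degree at most four with $\mathbb EP(Z)=0$ is a combination of the Hermite polynomials of degrees one to four. Hence
$$|P(t)f-\lambda P(t')g|\le C\|P(Z)\|_{L^2}\,\mathsf m .$$

Let $U$ be the multiple of $(x-t)^2(x-t')^2$ with $\mathbb EU(Z)=1$. Since $U\ge0$, equivalence of norms gives $\|U(Z)\|_{L^2}\le C$. Taking $P=1-U$ gives $|f-\lambda g|\le C\mathsf m$. Taking $P=l-(\mathbb El(Z))U$, with $l(x)=(t'-x)/(1+|v|)$, gives $f\min(1,|v|)\le C(1+|z|)\mathsf m$.

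Finally, $(1-\lambda)f\le|f-\lambda g|+C\min(1,|v|)$. Together these yield
$$1-\lambda+\min(1,|v|)\le C(1+|z|)f^{-2}\mathsf m\le Cf^{-3}\mathsf m,$$
which implies (K4). $\square$

### C.2 Local nondegeneracy

Put $q_x(z)=p_0(x-hz)\le M$ and $\mu(x)=\int K^2q_x=h^{-d}\,\mathbb Ek_x(X_1)^2$.

**Lemma 11.** *Let $\ell^{-4}\le\varepsilon\le1/2$ and $\mu(x)\ge\varepsilon$. Then, for all $a,\omega\in\mathbb R$ and all $\lambda,v$,*
$$\int(\psi_{\lambda,v}-a)^2q_x\ge\frac{\varepsilon^C}C,\qquad\int\{1-\cos(\omega K-a)\}q_x\ge\frac{\varepsilon^C}C\min(1,\omega^2).$$

**Proof.** Call a number *substantial* if it is at least $\varepsilon^C/C$. For a large constant $C_2$, the set $E=\{K\ge\varepsilon/C_2\}$ satisfies $\int_EK^2q_x\ge\varepsilon/2$. So $E$ has substantial $q_x$-mass. By (K3) it lies in the ball of radius $C/\varepsilon$.

Assume (K4). Cover $E$ by $C\varepsilon^{-C}$ small cubes such that, on each, one derivative of $\psi_{\lambda,v}$ of order between $1$ and $A$ is substantial in absolute value. The sublevel estimate gives
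$$\operatorname{Leb}\{z\in E:|\psi_{\lambda,v}(z)-a|\le t\}\le C\varepsilon^{-C}t^{1/C}.$$
For some substantial $t$, this set carries at most half the $q_x$-mass of $E$. This proves the first bound.

The same estimate holds for $\{z\in E:|\nabla K|\le t\}$, because $K=\psi_{0,0}$. Indeed, on each cube either a first derivative of $K$ is already substantial, or the sublevel estimate applies to one. After subdividing, we find a cube of side at most one and substantial $q_x$-mass on which some $|\partial_lK|$ is substantial.

Assume (P) instead. Then $q_x\ge\varepsilon/C$ somewhere in $E$. By Hölder continuity, such a bound holds on any fixed ball when $n$ is large. A cube as above therefore exists, since $K$ is not constant.

We claim that on some fixed ball, $\inf_a\int(\psi_{\lambda,v}-a)^2\,dz$ is bounded below uniformly in $\lambda,v$. If not, a sequence of these functions converges locally uniformly to a constant. Every limit has the form $\psi_{\lambda,v}$, or $sK-\partial_uK$ with $s\geq 0$ and $s+|u|=1$. Each of these vanishes at infinity and has a nonzero Fourier transform, a contradiction. So the first bound also holds under (P).

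In either case, consider a line through the cube parallel to $e_l$. Along it, $K$ is monotone with substantial slope, and $\omega K$ runs through at most $C(1+|\omega|)$ periods. For $t\le1$, the set where $\omega K-a$ is within $t\min(1,|\omega|)$ of $2\pi\mathbb Z$ therefore has length at most $C\varepsilon^{-C}t$. For some substantial $t$, these sets remove at most half the mass of the cube. This proves the second bound. $\square$

### C.3 Proof of Lemma 7

*The index set.* Cover the ball of radius $R_0$ by $Ch^{-d}$ cubes whose diameter is a small constant times $h$. One of them has probability at least $h^d/C$. Since $K(0)>0$, some $x_0\in\mathcal X$ has $\mu(x_0)\ge1/C$.

Let $\mathcal X_1=\{x\in\mathcal X:\mu(x)\ge\ell^{-4}\}$. Each of its points is the center of a ball of radius $\tilde O(h)$ and probability $\gtrsim h^d$. By a packing argument, $\mathcal X_1$ is covered by $\tilde O(B^2)$ balls of radius $h$.

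Let $\mathcal G$ be a maximal $hn^{-3}$-separated subset of $\mathcal X_1$ containing $x_0$, and let $J=\mathcal G\times\{+,-\}$. Set $\rho=\min(1,|x-x'|/h)$ for equal signs and $\rho=1$ for opposite signs. Let $\pi$ exchange the signs.

*The map $\xi$.* Let $r'=\lceil\ell^2\rceil$. Partition $\mathbb R^d$ into cubes of side $h/(2Ar'^A)$. On a cube whose center is within $h\ell^{2A}$ of $x$, let $\tilde k_x$ be the Taylor polynomial of $k_x$ of degree less than $r'$ at that center. Elsewhere let $\tilde k_x=0$.

In the local coordinate $z\in[-\frac12,\frac12]^d$ of a cube, (K3) bounds the Taylor coefficient of $z^\nu$ by $A2^{-|\nu|}$. Together with the decay in (K3), this gives $\sup|k_x-\tilde k_x|=n^{-\infty}$. Define $\xi_{(x,\pm)}=\pm B\tilde k_x$.

The map $\xi$ vanishes outside a family $\mathcal U$ of $\tilde O(B^2)$ cubes. On $Q\in\mathcal U$ it has the form $\xi=B\sum_{|\nu|<r'}g_{Q\nu}z^\nu$. Here $\pi g_{Q\nu}=-g_{Q\nu}$, and $\|g_{Q\nu}\|\lesssim1$ by (K3). (The truncation alters coefficients by only $n^{-\infty}$, while $\rho_{ij}\ge n^{-3}$.) For a basic contrast $c$, the numbers $c\cdot g_{Q\nu}$ vanish for all but $\tilde O(1)$ cubes. Set
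$$\Gamma=\Sigma+\mathbf 1\mathbf 1^\top+n^{-6}I+\sum_{Q,\nu}g_{Q\nu}g_{Q\nu}^\top .$$

*(A1) and (A4).* For $|\lambda|\le1$ and $v=(x'-x)/h$,
$$B^2\operatorname{Var}(k_x-\lambda k_{x'})=\min(1,1-\lambda+|v|)^2\,\inf_a\int(\psi_{\lambda,v}-a)^2q_x .$$
By Lemma 11, the infimum is $\approx1$ for $x\in\mathcal G$ and at least $1/C$ at $x_0$. Replacing $k$ by $\tilde k$ changes the vector by $n^{-\infty}$ in $\|\cdot\|$. Hence $\Sigma$ is regular and has a diagonal entry at least $1/C$.

We have $\Gamma\succeq\Sigma+n^{-6}I$ and $c^\top\Gamma c\lesssim1$ for all contrasts, so $\Gamma$ is strictly regular. Since $|g_{Q\nu}|_\Gamma\le1$, we have $|\xi|_\Gamma\lesssim B$ everywhere. This proves (A1), and (A4) is immediate.

*(A2).* We prove this for any law $P'$ of the observations with $P'(Q)\lesssim h^d$ for all $Q\in\mathcal U$. The coordinates of $Y$ are polynomials of degree less than $r'$ on each $Q\in\mathcal U$, and are constant on the remaining cell.

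Take an $L^2(P')$-orthonormal basis of all such functions, with each element supported on one cell. Then $|Y|_\Sigma^2$ is at most the sum of the squares of the basis elements. So its integral over any cell is at most $r'^d$. It follows that $\mathbb E\bar Y^2\lesssim B^2$, and that $\mathbb E\mathbb 1_Q\bar Y^2\lesssim1$ for $Q\in\mathcal U$.

For a basic contrast, $c\cdot\xi$ is $\tilde O(B)$ and is supported on $\tilde O(1)$ cubes. Its mean is therefore $\tilde O(1/B)$. Thus $\mathbb E|c\cdot Y|\bar Y^2\lesssim B$, and convexity extends this to all contrasts.

*(A3).* For $|\omega|\le\ell^{-C}/B$ we have $|\omega\,e_j\cdot Y|\le1/2$. In this range (A3) follows by symmetrization from $\Sigma_{jj}\gtrsim1$. For the remaining $|\omega|\le n$, Lemma 11 gives
$$1-|\mathbb Ee^{i\omega\xi_j}|=\min_a\mathbb E\{1-\cos(\omega\xi_j-a)\}\gtrsim B^{-2}.\tag{10}$$

*The assumptions for the bootstrap.* By Lemma 6, $\hat\Sigma$ is regular w.o.p., which gives (A1). By Chernoff's bound, every cube of $\mathcal U$ has empirical mass $\tilde O(h^d)$ w.o.p., which gives (A2).

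The variables $1-\cos(\omega\xi_j-a)$ lie in $[0,2]$, and by (10) their sum over the sample has mean $\gtrsim\delta^{-2}$. Apply Chernoff's bound for each $j$ on an $n^{-3}$-net of the pairs $(\omega,a)$. This shows that (10) holds for the empirical law w.o.p., which gives (A3). Condition (A4) is unchanged.

*Discretization.* On $\mathcal X_1$, moving to the nearest point of $\mathcal G$ and replacing $k$ by $\tilde k$ changes the normalized process by $O(\sqrt nBn^{-3})=O(n^{-2})$. The same holds for the bootstrap process.

On $\mathcal X\setminus\mathcal X_1$ we have $\mathbb Ek_x^2\le h^d\ell^{-4}$. Talagrand's inequality bounds the normalized process there by $C(\ell^{-3/2}+\ell\delta)<t$, with probability at least $1-1/n$. Applied to the squares $k_x^2$, it shows that their empirical means are all at most $2h^d\ell^{-4}$, with the same probability. On that event it applies conditionally to the bootstrap process. This proves statements 2 and 3. $\square$

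### C.4 Proof of Theorem 8

Write $\mathsf F=\mathsf F_\Sigma$ and define $t_\alpha$ by $\mathsf F(t_\alpha)=1-\alpha$.

*Step 1: the Gaussian quantile.* Let $G\sim N(0,\Sigma+\delta^2\Gamma)$. The coordinate $G_{(x_0,+)}$ has variance at least $1/C$, and $G_{(x_0,+)}+G_{(x_0,-)}$ has variance $\tilde O(\delta^2)$. Hence $\mathsf F(t)\le Ct+o(1)$ for each fixed $t>0$. We can thus fix a constant $t_0>0$ with $t_\alpha\ge3t_0$.

There is $t_1\lesssim1$ with $\mathsf F(t_1)\ge1-\alpha_0/2$. Log-concavity gives
$$\mathsf F'(t_\alpha)\ge(1-\alpha)\frac{\log\mathsf F(t_1)-\log(1-\alpha)}{t_1-t_\alpha}\gtrsim1 .$$

*Step 2: the linear term.* Put
$$Q(u)=D^2F_{1,\delta^2}(t_\alpha\mathbf 1)[u,u],\qquad\zeta=-\frac{Q(Y)-\mathbb EQ(Y)}{2B\,\mathsf F'(t_\alpha)} .$$
By (2), (A1) and (A2), we have $|Q(Y)|\lesssim B^2$, $\mathbb E|Q(Y)|\lesssim1$ and $\mathbb E|Q(Y)|\bar Y^2\lesssim B^2$. So $\zeta$ satisfies the hypotheses of Lemma 5. Moreover, w.o.p.,
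$$\mathsf A(t_\alpha)=-\mathsf F'(t_\alpha)L_n-\frac{Q(S_n)}{2n}=-\mathsf F'(t_\alpha)L_n+\tilde O(1/n).$$

*Step 3: the bootstrap quantile.* By Lemma 7, with probability $1-O(1/n)$ we may apply Lemma 5 to the bootstrap sample, with $\zeta=0$. Writing $\mathbb P^*$ for probability given the data, we get
$$\mathbb P^*(\mathsf D^*\le t)=\mathsf F_{\hat\Sigma}(t)+\tilde O(\delta^2)\qquad(t\ge2t_0).$$
Combine this with Lemma 6, $|\mathsf F''|\lesssim1$ and $|L_n|\lesssim\delta$. Uniformly over $|t-t_\alpha-L_n|\le\delta$,
$$\mathbb P^*(\mathsf D^*\le t)=1-\alpha+\mathsf F'(t_\alpha)(t-t_\alpha-L_n)+\tilde O(\delta^2).$$
By Step 1, there is a nonrandom $\kappa\lesssim\delta^2$ such that, with probability $1-O(1/n)$,
$$\big|\sqrt{nh^d}\,\hat t_\alpha-t_\alpha-L_n\big|\le\kappa .$$

*Step 4: coverage.* The event $T_{p_h}\in\hat C_\alpha$ is the event $\mathsf D\le\sqrt{nh^d}\,\hat t_\alpha$. By Step 3 and Lemma 7, its probability lies, up to $O(1/n)$, between the two numbers
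$$\mathbb P\big(S_n\le(t_\alpha\pm(\kappa+1/n)+L_n)\mathbf 1\big).$$
By Lemma 5 and $\mathsf F'\lesssim1$, both equal $1-\alpha+\tilde O(\delta^2)$. All constants are uniform in $\alpha\in[\alpha_0,1-\alpha_0]$, and $\delta^2=1/(nh^d)$. $\square$

### C.5 Proof of Corollary 9

Generate the $N$ bootstrap distances by applying the conditional quantile function to uniform variables that are independent of each other and of the data. The simulated threshold is then $\hat t_{1-U}$, where $U$ is the $\lceil(1-\alpha)N\rceil$-th smallest of these variables.

We have $\mathbb EU=1-\alpha+O(1/N)$ and $\operatorname{Var}U\le1/N$. By Chebyshev's inequality, $U$ leaves $[\alpha_0/2,1-\alpha_0/2]$ with probability $O(1/N)$. Condition on $U$ and apply Theorem 8 with $\alpha_0/2$ in place of $\alpha_0$. $\square$
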